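# Extended empirical likelihood with minimax optimal coverage error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsao and Wu (2013) extended the empirical likelihood for a mean to the whole parameter space. Their main theorem asserts coverage error $O(n^{-2})$ under fifteen moments and Cramér's condition, using the population Bartlett constant. We construct a data-driven extended empirical likelihood with coverage error $O(n^{-(s-2)})$, uniformly over distributions with a bounded moment of any real order $s>2$ and covariance bounded below. Thus four moments give $O(n^{-2})$ and fifteen give $O(n^{-13})$. This rate is the square of the usual Edgeworth rate, and we prove that no first-order equivalent confidence region can improve on it. With a vanishing randomization, which can be extracted from the order of the data, no smoothness condition is needed.

## 1. Introduction

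Let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^d$ with mean $\theta_0$, where $d$ is fixed. Owen's (1990) empirical log-likelihood ratio is
$$l(\theta)=\inf\Big\{-2\sum\log(nw_i):\ w_i>0,\ \sum w_i=1,\ \sum w_iX_i=\theta\Big\}.$$
It is finite only on the interior $\Theta_n$ of the convex hull of the data. We call $l^*=l\circ H^{-1}$ an *extension* of $l$ if
$$H(\theta)=\bar X+a(l(\theta))+\gamma(l(\theta))(\theta-\bar X),\qquad \gamma>0,\quad a(0)=0,$$
is a bijection from $\Theta_n$ onto $\mathbb R^d$. An extension is finite everywhere, is minimized at $\bar X$, and has contours of exactly the same shapes as those of $l$. The composite similarity mappings of Tsao and Wu (2013) have $a\equiv0$.

### Previous results

DiCiccio, Hall and Romano (1991) showed that Bartlett correction reduces the coverage error of empirical likelihood to $O(n^{-2})$. Liu and Chen (2010) obtained this order for adjusted empirical likelihood, and Tsao (2013) obtained it for a constant dilation. Tsao and Wu (2013, Theorem 3.3) state it for an extension to $\mathbb R^d$, assuming $E|X|^{15}<\infty$ and Cramér's condition. Their statement needs a correction, explained in Section 7. Later work on estimating equations, other divergences and resampling also reaches $O(n^{-2})$ (Tsao and Wu 2013b; He and Lam 2021; He, Lam and Yan 2026).

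Higher orders can be reached, under smoothness and further moment assumptions, by inverting Edgeworth expansions (Hall 1983; Withers 1983) or by iterating the bootstrap (Beran 1987; Hall and Martin 1988).

The sharpest results known to us in terms of the number $s$ of moments have the scale $n^{-(s-2)/2}$. This is the scale of the remainder in Hall's (1987) expansion for Student's statistic under minimal moments. Hall and Jing (1995) initiated the minimax study of coverage error. They obtained $n^{-1/2}$ for $s=3$ and, for smooth laws, $n^{-1}$ for $s=4$, and indicated extensions to higher moments.

### New results

Let $\mathcal P(s,K)$ be the set of laws with $E|X|^s\le K$ and $\operatorname{Cov}X\ge K^{-1}I$. Let $\mathcal P_{ac}(s,K)$ consist of those members that dominate $K^{-1}$ times Lebesgue measure on some Borel subset of $\{|x|\le K\}$ of measure at least $K^{-1}$. Every law with a finite $s$th moment and a nonzero absolutely continuous component belongs to some $\mathcal P_{ac}(s,K)$.

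Let $U$ be independent of the data, with a fixed $C^\infty$ density on $\mathbb R$ supported in $[-1,1]$. Our dilation $\gamma$ contains a factor $1+hU$. We treat two settings together.

* **Setting I:** $\mathcal P=\mathcal P_{ac}(s,K)$ and $h=0$. There is no randomization.
* **Setting II:** $\mathcal P=\mathcal P(s,K)$ and $h=n^{-1/3}$. There is no smoothness assumption, so lattice laws are allowed. Section 5 shows that $U$ can be replaced by a function of the ordered sample.

Fix $s>2$ and choose tuning constants $\eta$ and $M\in\mathbb N$ with
$$\kappa=\frac12-\frac1{\min(s,4)},\qquad 0<\eta\le\frac{\kappa}{2s},\qquad M\ge\max\Big(d,\frac{2(s-2)}\eta\Big).\tag{1}$$
The statistics below depend only on the data, $\eta$, $M$ and $hU$.

**Theorem 1 (optimal accuracy).** *Discard the observations with $|X_i|>n^{1/2-\eta}$. There is an extension $l^*$ of the empirical likelihood of the remaining observations, and a data-dependent increasing transform $l^\dagger$ of $l^*$, such that in both settings, for every $K$ and $c_0>0$,*
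$$\sup_{P\in\mathcal P}\ \sup_{c\ge c_0}\big|P(l^\dagger(\theta_0)\le c)-P(\chi^2_d\le c)\big|=O\big(n^{-(s-2)}\big).$$
*Moreover, $l^\dagger=l^*$ unless at least two observations are discarded.*

For fixed $P$, almost surely nothing is discarded for all large $n$, because $\max_i|X_i|=o(n^{1/s})$. One choice of $(\eta,M)$ works for all $s$ in a given compact subset of $(2,\infty)$.

**Theorem 2 (pure dilations of the full sample).** *There is an extension $l^*$ of the empirical likelihood of the full sample, with $a\equiv0$, for which the same supremum is $O(n^{-(s-2)/2+\eta s})$ in both settings.*

Here $\eta$ may be arbitrarily small. Under the hypotheses of Tsao and Wu, Setting II therefore gives $o(n^{-6})$ with a map of their form, and $O(n^{-13})$ with Theorem 1.

Both constructions give regions within Hausdorff distance $o_p(n^{-1/2})$ of Owen's region. In particular, they satisfy condition (2) below.

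**Theorem 3 (lower bounds).** *Fix $c>0$, $s>2$ and $K\ge K_0(d,s)$. Let $\mathcal C_n$ be any confidence regions, possibly randomized, such that under $N(0,I)$*
$$P\big(\{0\in\mathcal C_n\}\,\triangle\,\{n|\bar X|^2\le c\}\big)\to0.\tag{2}$$
*Put $\mathrm{err}_n=\sup_{P\in\mathcal P_{ac}(s,K)}|P(\theta_0\in\mathcal C_n)-P(\chi_d^2\le c)|$.*

*(a) We have $\liminf n^{s-2}\,\mathrm{err}_n>0$.*

*(b) If $\mathcal C_n\subset\{l\le c_1\}$ for a constant $c_1$, then $\liminf n^{(s-2)/2}\,\mathrm{err}_n>0$.*

Thus $n^{-(s-2)}$ is the exact minimax rate. In particular, four moments are necessary and sufficient for uniform error $O(n^{-2})$. Part (b) covers the Bartlett correction with plug-in sample moments, for which $\hat b/n\le1/2$. That method needs at least six moments for uniform error $O(n^{-2})$.

These results are asymptotic. We make no claim about small samples, and we have not tried to minimize $M$.

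### Method and conventions

After discarding, the data are bounded, and we calibrate to arbitrary order. This step builds on the signed root of DiCiccio, Hall and Romano, the expansions of Bhattacharya and Ghosh (1978), and the successive inversion of Hall and Withers. Smoothing lattice statistics by noise is also an old device; see Lahiri (1993).

Discarding shifts the standardized mean by a vector $\beta$ of size roughly $n^{-(s-2)/2}$. Two further steps square this rate. A translation of the contours removes the term linear in $\beta$ from the coverage. A clipped $U$-statistic of the discarded points then compensates for the quadratic term.

Put $\delta=n^{-\eta}$, and note that $\eta\le1/16$. We write $\tilde O(x)$ for $O(x\log^Cn)$. A quantity is *negligible* if it is $O(n^{-A})$ for every $A$. Constants may depend on $d,s,K,\eta,M,c_0$ and the law of $U$, and $n$ is always large. Let $F$ and $f$ be the distribution function and density of $\sqrt{\chi_d^2}$. If the sample covariance is singular or undefined, which has negligible probability, set $l^*=0$.

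## 2. Geometry

Consider a sample of size $N\le n$ with mean $\bar X$ and covariance
$$\hat\Sigma=N^{-1}\sum(X_i-\bar X)(X_i-\bar X)^T=\hat L\hat L^T,$$
where $\hat L$ is the lower triangular Cholesky factor. For multi-indices $|\alpha|\ge3$ put
$$\varepsilon=\frac1N,\qquad e_i=\frac{\hat L^{-1}(X_i-\bar X)}{\sqrt N},\qquad V_\alpha=\sum_ie_i^\alpha,\qquad z=\sqrt N\,\hat L^{-1}(\theta-\bar X).$$
Then $\sum e_i=0$ and $\sum e_ie_i^T=I$. We regard $l$ as a function of $z$. Call the sample *regular* if $N\ge n/2$ and $\max|e_i|\le\delta\log n$. For a regular sample, $V_\alpha=\tilde O(\delta^{|\alpha|-2})$.

We use formal power series in the following variables, some of which are defined in Section 3.

| Variable | $V_\alpha,\ \nu_\alpha$ | $W_\alpha$ | $\varepsilon$ | $h,\ v,\ \beta_j$ |
|---|---|---|---|---|
| Weight | $\lvert\alpha\rvert-2$ | $\lvert\alpha\rvert-1$ | $2$ | $1$ |

Coefficients are polynomials in the remaining variables, such as $z$, $Z$, $t$ and $1/t$. There are finitely many monomials of each weight. The *order* of a monomial is its weight without counting $\beta$. We write $[\cdot]_M$ for truncation to weight at most $M$.

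Suppose each variable of weight $w$ is $\tilde O(\delta^w)$ and the remaining variables are $\tilde O(1)$. By Taylor's theorem, truncation then commutes, up to $\tilde O(\delta^{M+1})$, with products and with analytic functions expanded at a fixed point.

**Lemma 1.** *There is a universal vector series $q(z,V,\varepsilon)$ of order at least one such that, for regular samples and $|z|\le10\log n$,*
$$l(z)=|z+[q]_M|^2+\tilde O(\delta^{M+1}),\qquad \nabla l(z)=2z+\tilde O(\delta).$$

*Proof.* Put $\Lambda(\lambda,z)=2\sum\log(1+\lambda\cdot(e_i-\varepsilon z))$. By Lagrange duality (Owen 1990), $l(z)\ge\Lambda(\lambda,z)$ whenever the logarithms are defined, with equality at a stationary point in $\lambda$.

On $|\lambda|\le20\log n$ we have
$$\nabla_\lambda\Lambda=-2z-2\lambda+\tilde O(\delta),\qquad\nabla^2_\lambda\Lambda=-2I+\tilde O(\delta).$$
So there is a stationary point $\hat\lambda=-z+\tilde O(\delta)$. Stationarity gives $\sum(1+\hat\lambda\cdot(e_i-\varepsilon z))^{-1}=N$, and hence $\nabla l=-2\hat\lambda$.

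Expand the logarithm. Its $k$th Taylor term, summed over $i$, is a polynomial in $(\lambda,z,V,\varepsilon)$ of weight at least $k-2$. Formally,
$$\Lambda=-2\lambda\cdot z-|\lambda|^2+\Lambda_1,$$
where $\Lambda_1$ has order at least one and all its monomials have degree at least two in $(\lambda,z)$. Iterating $\lambda=-z+\frac12\nabla_\lambda\Lambda_1$ gives a formal stationary point $\lambda_*$ that vanishes at $z=0$. Hence $\Lambda(\lambda_*,z)=z^T(I+A)z$ for a symmetric matrix series $A$ of order at least one. Define $q=((I+A)^{1/2}-I)z$ by the binomial series.

The Taylor remainders after $k=M+2$, in both $\Lambda$ and $\nabla_\lambda\Lambda$, are $\tilde O(\delta^{M+1})$. Therefore $\nabla_\lambda\Lambda([\lambda_*]_M,z)=\tilde O(\delta^{M+1})$. Strong concavity gives $\hat\lambda=[\lambda_*]_M+\tilde O(\delta^{M+1})$, and substitution finishes the proof. ∎

Let $g$ (scalar) and $\sigma$ (vector) be polynomials in $(V,\varepsilon,h)$ of order at least one, with coefficients in $\mathbb R[t,1/t]$. They are chosen in Section 3. Let $\tau(t)$ equal $1$ on $[2/\log n,\log n]$, equal $0$ outside $[1/\log n,2\log n]$, and be linear in between. For irregular samples put $\tau\equiv0$. Define
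$$\hat\sigma(t)=\tau(t)\sigma(t),\qquad\hat\gamma(t)=(1+hU)\big(1+\tau(t)g(t)\big)\big(1+(t-2\log n)_+\big).$$
In the coordinate $z$, our map is
$$H(z)=\hat\sigma\big(\sqrt{l(z)}\big)+\hat\gamma\big(\sqrt{l(z)}\big)\,z.\tag{3}$$

**Lemma 2.** *For large $n$, the map (3) defines an extension $l^*$. With $C_t=\{l\le t^2\}$,*
$$\{l^*\le t^2\}=D_t:=\hat\sigma(t)+\hat\gamma(t)C_t.$$

*Proof.* The function $l$ is convex, vanishes only at $0$, and tends to infinity at the boundary of its domain. So $C_t$ is compact and convex with boundary $\{l=t^2\}$. Its support function $k(t,u)$, $|u|=1$, is continuous and strictly increasing in $t$.

The support function of $D_t$ is $\hat\sigma(t)\cdot u+\hat\gamma(t)k(t,u)$. It is continuous, vanishes at $t=0$, and tends to infinity uniformly in $u$. It suffices to show that it increases strictly in $t$, since every point then lies on the boundary of exactly one $D_t$.

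This is clear on intervals where $\tau=0$. For a regular sample and $1/\log n\le t<t'\le2\log n$, Lemma 1 and convexity give $k(t,u)=t+\tilde O(\delta)$. Lemma 1 also gives $|\nabla\sqrt l|\le2$ between the two contours, so
$$k(t',u)-k(t,u)\ge(t'-t)/2.$$
On this interval $\hat\gamma=1+\tilde O(\delta)$, and the Lipschitz constants of $\hat\sigma$ and $\hat\gamma$ are $\tilde O(\delta)$. Strict monotonicity follows. ∎

For fixed $t$ and regular samples, both $C_t$ and $D_t$ have support function $t+\tilde O(\delta)$. With probability tending to one, the sample is regular and nothing is discarded. This proves the first-order equivalence stated before Theorem 3.

## 3. Formal calibration

In Sections 3 and 4 we make the following assumption.

> **(B)** The sample consists of $N\in[n/2,n]$ independent observations from a law $Q$ supported in $\{|x|\le n^{1/2-\eta}\}$. The law $Q$ belongs to the class $\mathcal P$, with $2K$ in place of $K$.

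Let $\theta_Q$ and $\Sigma_Q=LL^T$ be its mean and covariance, with $L$ the Cholesky factor. Put
$$Y_i=\frac{L^{-1}(X_i-\theta_Q)}{\sqrt N},\quad Z=\sum Y_i,\quad\nu_\alpha=N\,EY_1^\alpha,\quad W_\alpha=\sum_iY_i^\alpha-\nu_\alpha\quad(|\alpha|\ge2).$$
For $|\alpha|=2$, the $\nu_\alpha$ are the entries of $I$. Since $|Y_i|\le C\delta$, for $|\alpha|\ge3$ we have
$$\nu_\alpha=O(\delta^{|\alpha|-2}),\qquad|\nu_\alpha|\le NE|Y_1|^{\min(s,3)}=O(n^{-\kappa}).\tag{4}$$

We study the coverage of the point $\theta_\beta=\theta_Q+L\beta/\sqrt N$. Put $\Gamma=\hat L^{-1}L$. This is the inverse Cholesky factor of $I+W_{(2)}-\varepsilon ZZ^T$, where $W_{(2)}$ is the matrix of the $W_\alpha$ with $|\alpha|=2$. Then
$$z(\theta_\beta)=\Gamma(\beta-Z),\qquad e_i=\Gamma(Y_i-\varepsilon Z).$$
Expanding these identities gives universal series satisfying
$$\Gamma=I+(\text{order}\ge1),\qquad V_\alpha=\nu_\alpha+(\text{order}>|\alpha|-2).\tag{5}$$
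With $v=hU$, define
$$x=\frac{\Gamma(\beta-Z)-\sigma}{(1+v)(1+g)},\qquad G=-x-q(x,V,\varepsilon).\tag{6}$$
As a formal series, $G=Z-\beta+(\text{order}\ge1)$. For regular samples and $2/\log n\le t\le\log n$, the event $l^*(\theta_\beta)\le t^2$ is the event $l(x)\le t^2$.

### Formal expectations

Index the coordinates of $Z$ by the multi-indices with $|\alpha|=1$. By the moment–cumulant formula, the joint cumulant of $r\ge2$ coordinates of $(Z,W)$ with indices $\alpha_1,\dots,\alpha_r$ is a universal polynomial in $(\nu,\varepsilon)$. Indeed, a partition into $b$ blocks contributes a multiple of $\varepsilon^{b-1}$ times a product of $b$ of the $\nu$'s. This polynomial is homogeneous of weight
$$\sum_j|\alpha_j|-2=\sum_j(|\alpha_j|-1)+(r-2).\tag{7}$$

For a polynomial $p(Z,W)$, differentiate the exponential of the formal cumulant generating function at $(i\xi,0)$. This expresses $E[p\,e^{i\xi\cdot Z}]$ formally as $e^{-|\xi|^2/2}\langle p\rangle$. Here $\langle p\rangle$ is a series in $(\nu,\varepsilon)$ whose coefficients are real polynomials in $i\xi$. Extend $\langle\cdot\rangle$ linearly over the deterministic variables, replacing $v^j$ by $h^jEU^j$.

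By (7), **this operation never lowers weight or order**. The weight-zero part of $\langle p(Z)\rangle$ is its value for a standard normal $Z$.

Write
$$\big\langle e^{i\xi\cdot(G-Z)}\big\rangle=1+\sum_{\alpha\ne0}c_\alpha(i\xi)^\alpha.\tag{8}$$
If $\phi$ is the standard normal density, the corresponding formal density of $G$ is $\phi+\sum c_\alpha(-\partial)^\alpha\phi$. For $\alpha\ne0$, the divergence theorem shows that the integral of $\partial^\alpha\phi$ over the ball of radius $t$ is $f(t)$ times a polynomial in $t$. So the formal probability of $|G|\le t$ is
$$F(t)+f(t)\,\mathcal E(t;\nu,\varepsilon,h,\beta).$$
The series $\mathcal E$ has coefficients in $\mathbb R[t,1/t]$, and they do not depend on $Q$.

For a standard normal $Z$, the divergence theorem also gives
$$P(|Z-\beta|\le t)=F(t)-\frac{tf(t)}{2d}|\beta|^2+O(|\beta|^4).\tag{9}$$
Hence the order-zero part of $\mathcal E$ is $-t|\beta|^2/(2d)$ plus terms of degree at least four in $\beta$.

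**Lemma 3.** *One can choose $g,\sigma$ so that $[\mathcal E]_M$ has no terms of degree zero or one in $\beta$. With $\sigma=0$, one can choose $g$ so that it has no terms of degree zero in $\beta$.*

*Proof.* Start from $g=\sigma=0$. Suppose that we add polynomials $g_j,\sigma_j$ in $(V,\varepsilon,h)$, homogeneous of weight $j\ge1$. By (5) and (6), $G$ changes by
$$\sigma_j(t,\nu,\varepsilon,h)-g_j(t,\nu,\varepsilon,h)(Z-\beta)+(\text{order}>j).$$
So $\mathcal E$ is unchanged at orders below $j$. At order $j$, its change is computed with the Gaussian part of $\langle\cdot\rangle$. The change in $f\mathcal E$ at that order is therefore the part linear in $(g_j,\sigma_j)$ of the Gaussian probability
$$P\big(|Z-\beta+\sigma_j|\le t(1+g_j)\big).$$
By (9), the order-$j$ change in $\mathcal E$, modulo terms of degree at least two in $\beta$, is
$$t\,g_j+\frac td\,\sigma_j\cdot\beta.$$

Let $A_j+B_j\cdot\beta$ be the current order-$j$ terms of $\mathcal E$ of degree at most one in $\beta$. Take
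$$g_j=-A_j/t,\qquad\sigma_j=-dB_j/t,$$
with $V$ substituted for $\nu$. Do this for $j=1,\dots,M$. For the second assertion, take $\sigma_j=0$ throughout. ∎

This finite recursion defines our statistics. Theorem 1 uses the first choice in Lemma 3, and Theorem 2 uses the second.

## 4. Validity of the expansion

**Proposition 4.** *Fix $t_0>0$. Uniformly under (B), for $t_0\le t\le\log n$ and $|\beta|\le\delta$,*
$$P(l^*(\theta_\beta)\le t^2)=F(t)+f(t)[\mathcal E]_M+O(\delta^{M/2}).$$

Let $S=(Z,(W_\alpha)_{2\le|\alpha|\le M+1})$ and $\Xi=\delta^{-1/4}$. The rescaled vector $\tilde S=(Z,(\delta^{1-|\alpha|}W_\alpha))$ is a sum of $N$ i.i.d. centered vectors $\zeta_i$ with
$$|\zeta_i|\le C\delta,\qquad NE|\zeta_1|^2\le C.\tag{10}$$
By Bernstein's inequality, the event $\Omega=\{|\tilde S|\le\log n\}$ has negligible complement.

**Lemma 5.** *For a fixed polynomial $p$ and $|\xi|\le\Xi$,*
$$E[p(S)e^{i\xi\cdot Z}]=e^{-|\xi|^2/2}[\langle p\rangle]_M+O(\delta^{M+1}).$$

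*Proof.* By (10), $\mathcal K(a)=N\log Ee^{a\cdot\zeta_1}$ is analytic and $O(|a|^2)$ on a complex ball $|a|\le c/\delta$. Cauchy's estimates give
$$\mathcal K(i\xi,0)=-|\xi|^2/2+O(\delta|\xi|^3).$$
They also show that, at $(i\xi,0)$, replacing $\mathcal K$ by its Taylor polynomial of degree $M+2$ changes $\mathcal K$ and each fixed derivative by $O(\delta^{M+1}(1+|\xi|)^{M+3})$. By (7), the omitted cumulants have weight greater than $M$.

The expectation is $e^{\mathcal K(i\xi,0)}$ times a polynomial, with bounded coefficients, in derivatives of $\mathcal K$. Since $\delta|\xi|^3\le1$, we may expand $\exp(\mathcal K+|\xi|^2/2)$ to degree $M$. Now discard the monomials of weight greater than $M$. Every error made is $O(\delta^{M+1}(1+|\xi|)^Ce^{-|\xi|^2/2})$. ∎

**Lemma 6.** *Write $\omega=(\omega_z,\omega_w)$. Suppose $|\omega_z|\ge\Xi/2$ and, in Setting II, $|\omega|\le n^{0.45}$. Then $Ee^{i\omega\cdot S}$ is uniformly negligible.*

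*Proof.* Let $y,y'$ be independent copies of $\sqrt NY_1$, and put $p(y)=\sum_\alpha\omega_\alpha N^{-|\alpha|/2}y^\alpha$. Since $|Ee^{i\omega\cdot S}|=|Ee^{ip(y)}|^N$, it suffices to prove
$$1-|Ee^{ip(y)}|^2=E[1-\cos(p(y)-p(y'))]\ge c\min(1,|\omega_z|^2/N).\tag{11}$$

*Setting II.* The vector $y$ has covariance $I$ and a bounded $s$th moment. So for some constant $C_0$ and all unit vectors $u$,
$$E[(u\cdot(y-y'))^2;\ |y|,|y'|\le C_0]\ge1.$$
On $|y|\le C_0$ we have $p(y)=\omega_z\cdot y/\sqrt N+o(|\omega_z|/\sqrt N)$ and $p(y)=o(1)$. This gives (11).

*Setting I.* The law of $y$ dominates a constant multiple of Lebesgue measure on a set of measure at least $c_2>0$ inside a fixed cube. Let $\|p\|$ be the largest absolute coefficient of $p$, so that $\|p\|\ge|\omega_z|/\sqrt{dN}$. We claim that for a small constant $\epsilon_0$ and every real $b$, the set
$$\{y\text{ in the cube}:\ \operatorname{dist}(p(y)-b,2\pi\mathbb Z)\le\epsilon_0\min(1,\|p\|)\}\tag{12}$$
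has measure at most $c_2/2$. Taking $b=p(y')$ then gives (11).

Since $p$ has no constant term, $\|\partial_jp\|\ge\|p\|$ for some $j$. Nonzero polynomials have null zero sets, and the unit sphere of polynomials of bounded degree is compact. Hence there is a constant $\epsilon_1>0$ such that $\{|\partial_jp|\le\epsilon_1\|p\|\}$ has measure at most $c_2/4$ in the cube.

On a line in direction $j$, the rest of the cube is a bounded number of intervals. On each of them, $p$ is monotone and meets $O(1+\|p\|)$ of the target intervals in (12). Each preimage has length at most $2\epsilon_0\min(1,\|p\|)/(\epsilon_1\|p\|)$. The total length is $O(\epsilon_0/\epsilon_1)$, and Fubini's theorem proves the claim. ∎

### Proof of Proposition 4

**Step 1: reduction to a polynomial.** Let $R=[G]_M$, a polynomial in $(S,v)$. On $\Omega$ we have $e_i=O(\delta)$, so the sample is regular. Also, each variable of weight $w$ is $\tilde O(\delta^w)$. Lemma 1 and (6) give
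$$l(x)=|R|^2+\tilde O(\delta^{M+1})\quad\text{on }\Omega.$$

Put $m=\phi+\sum[c_\alpha]_M(-\partial)^\alpha\phi$, and define
$$F_0(u)=\int_{|y|^2\le u}m(y)\,dy,\qquad F_R(u)=P(|R|^2\le u).$$
Then $F_0(t^2)=F(t)+f(t)[\mathcal E]_M$, and each derivative of $F_0$ is bounded on $u\ge t_0^2/2$. It therefore suffices to prove
$$F_R(u)=F_0(u)+O(\delta^{M/2})\qquad\text{for }|u-t^2|\le t_0^2/4.\tag{13}$$
Set $\rho=\delta^M$ in Setting I and $\rho=n^{-2/5}$ in Setting II.

**Step 2: low frequencies.** Since $S$ is bounded by a power of $n$ and $P(\Omega^c)$ is negligible, $E|R-Z|^{M+1}=\tilde O(\delta^{M+1})$. Expand $e^{i\xi\cdot(R-Z)}$ to degree $M$ and apply Lemma 5. For $|\xi|\le\Xi$, this gives
$$Ee^{i\xi\cdot R}=\int e^{i\xi\cdot y}m(y)\,dy+\tilde O\big((\Xi\delta)^{M+1}\big).$$
The error integrates over $|\xi|\le\Xi$ to $\tilde O(\delta^{(3M+3-d)/4})$. Since $M\ge d$, this is $\tilde O(\delta^{M/2+3/4})$.

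**Step 3: higher frequencies.** We show that $Ee^{i\xi\cdot R}$ is negligible for $\Xi\le|\xi|\le n^{0.01}/\rho$.

Condition on $U$. Let $\chi(z,w)$ be a rescaled smooth cutoff that equals one on $\{|z|\le\log n,\ \max|w_\alpha|\le\delta\log n\}$ and is supported in twice this set. Put $b(z,w)=\chi(z,w)e^{i\xi\cdot R(z,w)}$. Up to a negligible error, $Ee^{i\xi\cdot R}$ equals
$$Eb(S)=\text{const}\int\hat b(\omega)\,Ee^{i\omega\cdot S}\,d\omega.$$
We split this integral into three parts.

* *The part $|\omega|>n^{0.02}/\rho$.* Derivatives of $b$ of order $j$ are $\tilde O((|\xi|+\delta^{-1})^j)$. Repeated integration by parts makes this part negligible. The remaining domain has volume bounded by a power of $n$, so pointwise bounds suffice there.

* *The remaining part with $|\omega_z|\le|\xi|/2$.* On the support of $\chi$, the function $R-z$ and its $z$-derivatives are $\tilde O(\delta)$. Differentiate the phase $\xi\cdot R-\omega\cdot(z,w)$ in the $z$-direction $\xi/|\xi|$. The first derivative is at least $|\xi|/3$, and higher derivatives are $O(|\xi|)$. The $z$-derivatives of $\chi$ are bounded. Integration by parts gives $\hat b(\omega)=\tilde O(|\xi|^{-j})$ for every $j$, which is negligible.

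* *The remaining part with $|\omega_z|>|\xi|/2$.* Here $\hat b=\tilde O(1)$, and Lemma 6 applies.

**Step 4: inversion.** Let $\vartheta$ be a fixed smooth function supported in $[-1,1]$ with integral one, and put $\vartheta_\rho=\rho^{-1}\vartheta(\cdot/\rho)$. Then $(\vartheta_\rho*F_R)(u)=E\Psi(R)$, where
$$\Psi(y)=\int_{-\infty}^{(u-|y|^2)/\rho}\vartheta.$$
The function $\Psi$ is supported in a ball of radius $O(\log n)$, and its derivatives of order $j$ are $\tilde O(\rho^{-j})$. So $\hat\Psi=\tilde O(1)$, and the $L^1$ norm of $\hat\Psi$ over $|\xi|>n^{0.01}/\rho$ is negligible. The $L^1$ norm of $\hat m$ over $|\xi|>\Xi$ is also negligible. Fourier inversion and Steps 2 and 3 yield
$$(\vartheta_\rho*F_R)(u)=(\vartheta_\rho*F_0)(u)+O(\delta^{M/2}),\qquad|u-t^2|\le t_0^2/3.\tag{14}$$

In Setting I take $\vartheta\ge0$. Then $F_R(u)$ lies between the values of $\vartheta_\rho*F_R$ at $u-\rho$ and $u+\rho$, and (13) follows.

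In Setting II choose $\vartheta$ whose moments of orders $1,\dots,j-1$ vanish. Then $\vartheta_\rho*F_0=F_0+O(\rho^j)$ near $u$. Now condition on data in $\Omega$.

If $|Z|\le t_0/2$, the conditional distribution function of $|R|^2$ equals one near $u$. Otherwise, for $|v|\le h$,
$$\partial_v|R|^2=-2|Z|^2+\tilde O(\delta)\le-t_0^2/4,$$
and the higher $v$-derivatives are $\tilde O(1)$. Since $v=hU$, a change of variables shows that the conditional distribution function is smooth, with $j$th derivative $\tilde O(h^{-j})$.

Hence, up to a negligible term,
$$(\vartheta_\rho*F_R)(u)-F_R(u)=\tilde O((\rho/h)^j)=\tilde O(n^{-j/15}).$$
For large $j$, (14) gives (13). ∎

**Corollary 7.** *Uniformly under (B), for $t\ge t_0$ and $|\beta|\le n^{-\kappa}$, the first choice in Lemma 3 gives*
$$P(l^*(\theta_\beta)\le t^2)=F(t)-\frac{tf(t)}{2d}|\beta|^2+O\big(n^{-\kappa}|\beta|^2+n^{-(s-2)}\big).\tag{15}$$
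*The second choice gives $F(t)+O(|\beta|+n^{-(s-2)})$.*

*Proof.* By (1), $\delta^{M/2}\le n^{-(s-2)}$. With the first choice, every monomial of $[\mathcal E]_M+t|\beta|^2/(2d)$ contains two factors from $\beta$ and at least one further factor from $\nu,\varepsilon,h,\beta$. By (4), that further factor is $O(n^{-\kappa})$. With the second choice, every monomial of $[\mathcal E]_M$ contains a factor from $\beta$.

The product of $f$ with a fixed element of $\mathbb R[t,1/t]$ is bounded on $[t_0,\infty)$. This proves both claims for $t\le\log n$. For larger $t$, use monotonicity in $t$ and the fact that $1-F(t)$ and $tf(t)$ are negligible. ∎

## 5. Proofs of Theorems 1 and 2

Let $T=n^{1/2-\eta}$. Let $k$ be the number of observations with $|X_i|>T$, and put $N=n-k$. Define
$$y_i=n^{-1/2}X_i\mathbf 1\{|X_i|>T\},\qquad r=n^{-(s-2)/2},\qquad B=rn^{\eta s}.$$
By (1),
$$B\le n^{-3\kappa/2},\qquad n^{-\kappa}B^2\le r^2.\tag{16}$$
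With $p_T=P(|X|>T)$, the moment bound gives
$$np_T\le KB,\qquad nE|y_1|\le KB,\qquad nE|y_1|^s\le Kr.\tag{17}$$
Thus $P(k\ge1)=O(B)$, $P(k\ge2)=O(B^2)$, and $P(k>n/2)$ is negligible.

Let $\mathcal F$ be the $\sigma$-field generated by $y_1,\dots,y_n$. Given $\mathcal F$, the retained observations are i.i.d. from $Q=P(\,\cdot\mid|X|\le T)$. Assumption (B) holds when $k\le n/2$ and $n$ is large, uniformly in $P$.

Put $b=nEy_1$. We have $\theta_0=\theta_\beta$ with $\beta=\sqrt NL^{-1}(\theta_0-\theta_Q)$, and
$$\sqrt n(\theta_0-\theta_Q)=\frac{b-\sqrt n\,p_T\theta_0}{1-p_T}=b+O(B/\sqrt n).$$
Consequently,
$$|\beta|=O(B),\qquad E|\beta|^2=b^T\Sigma_Q^{-1}b+O(B^2/\sqrt n).\tag{18}$$

### Proof of Theorem 2

Apply (3) to the full sample, with the second choice in Lemma 3. Condition on $k=0$ and use Corollary 7. The total error is $O(B+r^2)=O(B)$. ∎

### Definition of $l^\dagger$

Let $l^*$ be given by (3) for the retained sample, with the first choice in Lemma 3. Define $\psi$ on $[0,1]$ by
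$$\psi(F(t))=\frac{tf(t)}{2d},\qquad\psi(0)=\psi(1)=0.$$
Let $\operatorname{clip}(x,a)$ be the point of $[-a,a]$ nearest to $x$. For real $J$, put
$$\pi_J(p)=p+\operatorname{clip}\big(J\psi(p),\,p(1-p)/2\big).$$

Since $\psi'(F(t))=(d-t^2)/(2d)$, the function $\psi$ is concave. Therefore $p(1-p)|\psi'(p)|\le\psi(p)$. It follows that $\pi_J'\ge1/2$ almost everywhere, whether or not the clipping is active. So $\pi_J$ is an increasing bijection of $[0,1]$. Also, $\pi_J(p)$ is nondecreasing and uniformly Lipschitz in $J$.

We have $|x-\operatorname{clip}(x,a)|\le|x|^sa^{1-s}$. The ratio $\psi(p)^s/(p(1-p))^{s-1}$ is bounded, because $\psi(p)=O(p)$ near $0$ and $\psi(p)=O((1-p)\log\frac1{1-p})$ near $1$. Hence, uniformly in $p$ and $J$,
$$\pi_J(p)=p+J\psi(p)+O(|J|^s).\tag{19}$$

With $\hat\Sigma$ the covariance of the retained sample, set
$$J=\sum_{i\ne j}y_i^T\hat\Sigma^{-1}y_j,\qquad F\big(\sqrt{l^\dagger}\big)=\pi_J^{-1}\Big(F\big(\sqrt{l^*}\big)\Big).$$
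If $k\le1$, then $J=0$ and $l^\dagger=l^*$.

### Proof of Theorem 1

Fix $c\ge c_0$ and put $p=F(\sqrt c)$. Every level $\pi_J(p)$ is at least $F(\sqrt{c_0})/2$, so Corollary 7 applies with a fixed $t_0$. Introduce the $\mathcal F$-measurable variables
$$J_0=\sum_{i\ne j}y_i^T\Sigma_Q^{-1}y_j,\qquad\Delta=n^{-\kappa}\sum_{i\ne j}|y_i||y_j|.$$
We claim that on $\{k\le n/2\}$,
$$P(l^\dagger(\theta_0)\le c\mid\mathcal F)=\pi_{J_0}(p)-\psi(p)|\beta|^2+O\big(r^2+\Delta+n^{-\kappa}\mathbf 1\{k\ge2\}\big).\tag{20}$$

For $k\le1$, this follows from (15), (16) and (18).

For $k\ge2$, we use the inequality of von Bahr and Esseen (1965): $E|\sum\xi_i|^u\le2\sum E|\xi_i|^u$ for independent centered variables and $1\le u\le2$. With $u=\min(s,4)/2$, it gives
$$E(\|\hat\Sigma-\Sigma_Q\|\mid\mathcal F)=O(n^{-2\kappa}).$$
So $|J-J_0|\le\Delta$ outside an event of conditional probability $O(n^{-\kappa})$. When this inequality holds, the coverage event lies between the two events
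$$F\big(\sqrt{l^*(\theta_0)}\big)\le\pi_{J_0\pm\Delta}(p).$$
Their levels are $\mathcal F$-measurable. By (15), their conditional probabilities are $\pi_{J_0}(p)+O(\Delta+B^2+r^2)$. Since $B^2\le n^{-\kappa}$ and $|\beta|=O(B)$, this proves (20).

We now take expectations. By (16) and (17), the remainder in (20) has expectation $O(r^2+n^{-\kappa}B^2)=O(r^2)$. Independence and (18) give
$$EJ_0=(1-1/n)\,b^T\Sigma_Q^{-1}b=E|\beta|^2+O(r^2).\tag{21}$$

The sum $J_0$ has at most $k^2$ nonzero terms. Hölder's inequality therefore gives
$$|J_0|^s\le Ck^{2s-2}\sum_{i\ne j}|y_i|^s|y_j|^s.$$
Let $k'$ be binomial with parameters $(n-2,p_T)$. Its moments are bounded, so
$$E|J_0|^s\le C\,(nE|y_1|^s)^2\,E(2+k')^{2s-2}=O(r^2).\tag{22}$$

The event $k>n/2$ contributes negligibly, since $\pi_{J_0}(p)$ and $|\beta|$ are bounded. Combining (19)–(22),
$$P(l^\dagger(\theta_0)\le c)=p+\psi(p)\big(EJ_0-E|\beta|^2\big)+O(r^2)=p+O\big(n^{-(s-2)}\big).\qquad∎$$

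### Removing external randomness in Setting II

For fixed $U$, both statistics are symmetric in the observations. Given the multiset of observations, the observed sequence is uniform among its $D$ distinct orderings. Let $j$ be its lexicographic rank, and replace $U$ by the $(j-\frac12)/D$ quantile of the law of $U$.

Each confidence region increases with $U$, because $C_t$ is convex and contains $0$. So the replacement changes the coverage, conditionally on the multiset, by at most $1/D$.

The moment and covariance bounds imply that the half-space $\{x_1>\theta_{0,1}\}$ has probability bounded away from $0$ and $1$, uniformly over $\mathcal P(s,K)$. If it contains $n_1$ observations, then $D\ge\binom n{n_1}$. Hence $E(1/D)$ is exponentially small. Theorems 1 and 2 thus hold on all of $\mathcal P(s,K)$ for deterministic functions of the ordered sample.

## 6. Proof of Theorem 3

We use a rare distant atom, in the spirit of Bahadur and Savage (1956), and examine the second derivative of the coverage with respect to its mass.

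Let $e$ be the first coordinate vector, and let $y\ge1$ be a constant chosen below. For $0\le u\le u_n:=y^{-s}n^{-(s-2)/2}$, put
$$P_u=\Big(1-\frac un\Big)N\Big(-\frac{\mu_u e}{\sqrt n},\,I\Big)+\frac un\,\operatorname{Dirac}(y\sqrt n\,e),\qquad\mu_u=\frac{uy}{1-u/n}.$$
Each $P_u$ has mean zero, and the atom contributes at most $1$ to its $s$th moment. So $P_u\in\mathcal P_{ac}(s,K)$ for $K\ge K_0(d,s)$ and large $n$.

Let $g_k(\mu)$ be the probability that $0\in\mathcal C_n$ when $k$ uniformly chosen observations equal the atom and the others are i.i.d. $N(-\mu e/\sqrt n,I)$. Differentiating the Gaussian likelihood and applying Cauchy–Schwarz to the resulting Hermite polynomials gives
$$|g_k^{(j)}(\mu)|\le\sqrt{j!}\qquad\text{for all }j,k,\mu,n.$$
Put $t=\sqrt c$, and let $Z$ be standard normal. The same differentiation, together with (2), gives
$$g_0(0)\to F(t),\qquad g_0'(0)\to0,\qquad g_0''(0)\to E[(Z_1^2-1);|Z|\le t]=-\frac{tf(t)}d.$$

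The coverage under $P_u$ is
$$A(u)=\sum_kb_k(u)g_k(\mu_u),$$
where $b_k(u)$ are the binomial probabilities with parameters $(n,u/n)$. We have $\sum|b_k'|\le2$ and $\sum|b_k''|\le4$. Uniformly on $[0,u_n]$, we also have $b_0\to1$, $\mu_u\to0$, $\mu_u'\to y$ and $\mu_u''\to0$.

**(a)** Differentiating twice gives, uniformly on $[0,u_n]$,
$$A''(u)\le4+4y-\frac{tf(t)}d\,y^2+o(1).$$
Choose $y$ so that the right side is at most $-1$ for large $n$. Then
$$A(0)-2A(u_n/2)+A(u_n)\le-u_n^2/4.$$
One of these three coverages differs from $F(t)$ by at least $u_n^2/16$. This proves (a).

**(b)** Differentiating once gives $A'(u)=g_1(0)-F(t)+o(1)$, uniformly on $[0,u_n]$. Suppose that one observation equals the atom and the others are standard normal. With probability tending to one, duality with multiplier $e/\sqrt n$ gives
$$l(0)\ge2\sum_i\log(1+X_{i1}/\sqrt n).$$
The right side converges in law to $2\log(1+y)+2Z_1-1$. Since $\mathcal C_n\subset\{l\le c_1\}$, a large $y$ makes $\limsup g_1(0)\le F(t)/2$. Then $|A(u_n)-A(0)|\ge F(t)u_n/3$ for large $n$, which proves (b). ∎

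For an interval asymptotically equivalent to the usual one-sided interval, $g_0'(0)$ has a nonzero limit. Then $|A'|\ge1$ for large $y$, and the same argument gives the lower bound $n^{-(s-2)/2}$. The squared rate is therefore unavailable for one-sided inference.

## 7. A correction to the earlier theorem

Theorem 3.3 of Tsao and Wu (2013) uses the dilation $1+\frac b{2n}l^{a_n}$ and asserts error $O(n^{-2})$ for positive exponents $a_n=O(n^{-1/2})$. This cannot hold for all such exponents.

Take $d=1$, standard normal data (so $b=3/2$), and $c>1$. Write Owen's interval as $\bar X+n^{-1/2}[-A_-,A_+]$. The pair $(A_-,A_+)$ depends only on the residuals, so it is independent of $\bar X$. It converges in probability to $(\sqrt c,\sqrt c)$. With $\Phi$ the standard normal distribution function, the extended interval has coverage
$$E[\Phi(\gamma A_+)-\Phi(-\gamma A_-)],\qquad\gamma=1+\frac b{2n}c^{a_n}.$$

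The choices $a_n=n^{-1/2}$ and $a_n=2n^{-1/2}$ give values of $\gamma$ that differ by $(\frac34\log c+o(1))n^{-3/2}$. Their coverages therefore differ by at least a constant times $n^{-3/2}$, so they cannot both be within $O(n^{-2})$ of the nominal level. The difficulty is that a general $O_p(n^{-3/2})$ perturbation of a Bartlett factor can affect coverage at order $n^{-3/2}$. None of our proofs uses that theorem.

## References

* Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. *Ann. Math. Statist.* 27, 1115–1122.
* von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* 36, 299–303.
* Beran, R. (1987). Prepivoting to reduce level error of confidence sets. *Biometrika* 74, 457–468.
* Bhattacharya, R. N. and Ghosh, J. K. (1978). On the validity of the formal Edgeworth expansion. *Ann. Statist.* 6, 434–451.
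* DiCiccio, T., Hall, P. and Romano, J. (1991). Empirical likelihood is Bartlett-correctable. *Ann. Statist.* 19, 1053–1061.
* Hall, P. (1983). Inverting an Edgeworth expansion. *Ann. Statist.* 11, 569–576.
* Hall, P. (1987). Edgeworth expansion for Student's $t$ statistic under minimal moment conditions. *Ann. Probab.* 15, 920–931.
* Hall, P. and Jing, B.-Y. (1995). Uniform coverage bounds for confidence intervals and Berry–Esseen theorems for Edgeworth expansion. *Ann. Statist.* 23, 363–375.
* Hall, P. and Martin, M. A. (1988). On bootstrap resampling and iteration. *Biometrika* 75, 661–671.
* He, S. and Lam, H. (2021). Higher-order expansion and Bartlett correctability of distributionally robust optimization. arXiv:2108.05908.
* He, S., Lam, H. and Yan, Y. (2026). Studentized cheap bootstrap: achieving higher-order coverage accuracy with low computation. arXiv:2606.25968.
* Lahiri, S. N. (1993). Bootstrapping the Studentized sample mean of lattice variables. *J. Multivariate Anal.* 45, 247–256.
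* Liu, Y. and Chen, J. (2010). Adjusted empirical likelihood with high-order precision. *Ann. Statist.* 38, 1341–1362.
* Owen, A. (1990). Empirical likelihood ratio confidence regions. *Ann. Statist.* 18, 90–120.
* Tsao, M. (2013). Extending the empirical likelihood by domain expansion. *Canad. J. Statist.* 41, 257–274.
* Tsao, M. and Wu, F. (2013). Empirical likelihood on the full parameter space. *Ann. Statist.* 41, 2176–2196.
* Tsao, M. and Wu, F. (2013b). Extended empirical likelihood for general estimating equations. arXiv:1306.1493.
* Withers, C. S. (1983). Expansions for the distribution and quantiles of a regular functional of the empirical distribution with applications to nonparametric confidence intervals. *Ann. Statist.* 11, 577–587.
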